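\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fn}{\mathfrak n}
\newcommand{\co}{\mathrm c}
\newcommand{\Tr}{\operatorname{Tr}}
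\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline\otimes}}

\title{\bf Relative strong solidity and amenable absorption\\ for $q$-Araki--Woods algebras with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isono recently proved that all $q$-Araki--Woods factors are stably strongly solid. We prove the relative form of this theorem over an arbitrary $\sigma$-finite base algebra, for every operator-valued twisted Araki--Woods algebra whose twist has norm less than one. This covers tensor products with arbitrary coefficient algebras and Bogoliubov crossed products by nonamenable groups, and no approximation property is assumed. We extend Isono's AO-type theorem to the same setting and remove the additional hypotheses from his characterization of uniform convergence. As applications, we show that no tensor product with a nonamenable $q$-Araki--Woods factor has a Cartan subalgebra, and that inclusions arising from subrepresentations absorb amenable subalgebras.
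\end{abstract}

\section{Introduction}

A von Neumann algebra is \emph{strongly solid} if the normalizer of each diffuse amenable subalgebra with expectation generates an amenable algebra. Ozawa and Popa discovered this property for the free group factors \cite{OP07}. For Hiai's $q$-Araki--Woods algebras $\Gamma_q(H_\R,U)''$ \cite{Hi03}, where $-1<q<1$, it was proved for $q=0$ in \cite{BHV15}, for trivial $U$ in \cite{Av11,DP23}, and for almost periodic $U$ in \cite{DT25}. Isono \cite{Is26} has now proved it for every $U$, even for the \emph{stable normalizer}
\[
s\cN_M(A)=\{x\in M\mid xAx^*\subset A,\ x^*Ax\subset A\}.
\]

To study tensor products and crossed products one needs the \emph{relative} form of strong solidity, due to Popa and Vaes \cite{PV11}, in which a base algebra $B$ replaces the scalars. For Gaussian constructions, Krogager and Vaes proved it in the free tracial case \cite[Theorem~4.1]{KV16}. Junge and Udrea proved it, under additional assumptions, for tracial $q$-Gaussian algebras with coefficients \cite{JU15}. Weaker statements, about commutants rather than normalizers, are known for tensor products with $q$-Gaussian factors \cite{DV25} and for certain free Araki--Woods algebras over nontracial bases \cite{KW26}. The proof in \cite{Is26} uses exactness and the complete metric approximation property, which can both fail over a general base. We give a different argument that needs neither.

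\medskip
We work with \emph{twisted Araki--Woods inclusions} $B\subset M$; see Definition~\ref{df-inclusion}. Here $M$ is generated by $B$ and by field operators on the Fock space $\cF=L^2(M)$ of a $B$-bimodule, deformed by a Yang--Baxter operator $T$ with $\|T\|<1$. The class contains the algebras of \cite{CL23,KW24} with twists of norm less than one. Our main example is
\begin{equation}\label{eq-example}
B=B_0\rtimes G\ \subset\ M=(B_0\ovt\Gamma_q(H_\R,U)'')\rtimes G .
\end{equation}
In it, $G$ is any second countable locally compact group, acting continuously on any $\sigma$-finite von Neumann algebra $B_0$, and on $\Gamma_q(H_\R,U)''$ through an orthogonal representation commuting with $U$.

Let $J$ be the modular conjugation of $M$, let $P_n$ be the length projections on $\cF$, and let $\cK_\ell\subset\B(\cF)$ be the hereditary $C^*$-algebra that they generate. In Section~\ref{sec-AO} we introduce a $C^*$-algebra $D$ of \emph{local operators}. It contains $B$ and all left creation operators.

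\begin{thmA}\label{thmA}
Let $B\subset M$ be a twisted Araki--Woods inclusion. For all finite families $x_i,y_i\in D$,
\[
\Bigl\|\sum_i x_iJy_iJ\Bigr\|_{\mathcal M(\cK_\ell)/\cK_\ell}
\le\sup_{\cK}\Bigl\|\sum_i x_i\ot1\ot Jy_iJ\Bigr\|_{\B(\cF\ot_B\cK\ot_B\cF)},
\]
where $\cK$ runs over the $B$-bimodules. If $B$ is amenable, the right-hand side is at most $\|\sum_i x_i\ot Jy_iJ\|_{\min}$.
\end{thmA}

For \eqref{eq-example} with $B_0=\C$ and $G$ amenable, this contains \cite[Theorem~A]{Is26}. It gives the same conclusion whenever $LG$ is amenable, for instance for every connected group \cite{Co76}.

The second theorem uses Popa's intertwining relation $\preceq_M$, recalled in Subsection~\ref{sub-core}.

\begin{thmA}\label{thmB}
Let $B\subset M$ be a twisted Araki--Woods inclusion and let $A\subset pMp$ be a finite von Neumann subalgebra with expectation. The following are equivalent:
\begin{enumerate}
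\item $\sup_{u\in\cU(A)}\|P_{>n}u\xi\|\to0$ as $n\to\infty$, for every $\xi\in\cF$;
\item $Ae\preceq_MB$ for every nonzero projection $e\in A'\cap pMp$.
\end{enumerate}
\end{thmA}

For $M=\Gamma_q(H_\R,U)''\rtimes G$, condition (1) says that the malleable deformation converges uniformly on the unit ball of $A$ \cite[Lemma~4.2]{Is26}. So \cite[Theorem~B]{Is26} holds for every $G$ without its assumption on relative commutants.

\subsubsection*{Application 1: Relative strong solidity}

The following is our main result.

\begin{thmA}\label{thmC}
Let $B\subset M$ be a twisted Araki--Woods inclusion. Let $A\subset pMp$ be a von Neumann subalgebra with expectation that is amenable relative to $B$.
\begin{enumerate}
\item If $A$ is finite, then $A\preceq_MB$ or $s\cN_{pMp}(A)''$ is amenable relative to $B$.
\item If $B$ is amenable and $A$ has a unital finite subalgebra $A_0$ with expectation such that $A_0\not\preceq_MB$, then $s\cN_{pMp}(A)''$ is amenable.
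\end{enumerate}
\end{thmA}

A diffuse algebra has a diffuse abelian subalgebra with expectation. Hence Isono's theorem \cite[Theorem~C]{Is26} is the case of (2) in which $B=\C$ and $T$ is $q$ times the flip. The bound on the twist cannot be relaxed to $\|T\|\le1$, since the mixed $q$-Gaussian algebras with $q_{ij}\in\{0,1\}$ include $L\mathbb F_2\ovt L\mathbb F_2$. For tracial inclusions we also treat semifinite $A$ (Theorem~\ref{thm-tracial}). We have not been able to remove the finiteness assumption from (1) in general.

\begin{corA}\label{corD}
Assume that $\dim H_\R\ge2$. For every $\sigma$-finite von Neumann algebra $B_0$, the algebra $B_0\ovt\Gamma_q(H_\R,U)''$ has no Cartan subalgebra. If $G$ in \eqref{eq-example} is discrete, then every Cartan subalgebra $A\subset M$ satisfies $A\preceq_MB$.
\end{corA}

\subsubsection*{Application 2: Amenable absorption}

A subbimodule compatible with the twist and the modular group defines an intermediate algebra $B\subset M_1\subset M$, which we call \emph{reducing}; see Section~\ref{sec-abs}. In \eqref{eq-example}, every closed subspace of $H_\R$ invariant under $U$ and $G$ gives one.

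\begin{thmA}\label{thmE}
Let $B\subset M$ be a twisted Araki--Woods inclusion, $M_1$ a reducing subalgebra and $p\in M_1$ a projection. Let $Q\subset pMp$ be with expectation and amenable relative to $B$. If $Q\cap pM_1p$ contains a unital finite subalgebra $A$, with expectation in $pMp$, such that $A\not\preceq_MB$, then $Q\subset pM_1p$.
\end{thmA}

In particular, let $K_\R\subset H_\R$ be a subrepresentation. An amenable subalgebra with expectation of $\Gamma_q(H_\R,U)''$ lies in $\Gamma_q(K_\R,U)''$ as soon as the two share a diffuse unital subalgebra with expectation. The corresponding statement for stable normalizers is \cite[Theorem~F]{Is26}. Absorption was known for amalgamated free products \cite{BH18}, and maximal amenability of generator masas in $q$-Gaussian factors was proved for small $|q|$ in \cite{PSW18}.

\medskip
Let us describe the method. Normal ordering yields completely positive maps from the basic construction $\langle M,B\rangle$ into $D$, so relative amenability can be detected by central states on $D$. It also expresses $\Tr(xyz)$ as the trace of a product of three Hankel operators. From this formula we deduce Theorem~\ref{thmB} and an inequality for central states, which shows that a subalgebra $A\not\preceq_MB$ cannot have three almost disjoint central states on $D$ extending the trace. A convexity argument then produces a state that is central for the normalizer.

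Several ideas come from elsewhere. The normal ordering identities are those of braided Hopf algebras \cite{Ma93}. Lemma~\ref{lem-four} is a relative of the free Cotlar identity of Mei and Ricard \cite{MR17}. Corollary~\ref{cor-three} is modelled on the bound of two ends for amenable treed equivalence relations \cite{Ad90}. Central boundary states were used for absorption by Boutonnet and Carderi \cite{BC15}, normal biduals are used as in \cite{DKP23}, and the passage to continuous cores follows \cite{BHV15}.

\section{Preliminaries}

The algebras $B$ and $M$ are $\sigma$-finite, groups are second countable, and inner products are linear in the second variable. Tensor products of Hilbert $B$-bimodules are taken over $B$. A functional on a corner is extended to the whole algebra by compression. It is \emph{$A$-central} if $\varphi(aX)=\varphi(Xa)$ for all $a\in A$ and all $X$.

\subsection{Twisted Fock spaces}

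Let $\cH$ be a $B$-bimodule. A \emph{twist} is a self-adjoint bimodule map $T$ on $\cH\ot\cH$ with $\|T\|<1$ and
\[
(T\ot1)(1\ot T)(T\ot1)=(1\ot T)(T\ot1)(1\ot T).
\]
Fix $\kappa\in(0,1)$ with $\|T\|\le\kappa$. A reduced expression of $\sigma\in\mathfrak S_n$ defines an operator $T_\sigma$ on $\cH^{\ot n}$ of norm at most $\kappa^{\operatorname{inv}(\sigma)}$. The operator $G_n=\sum_\sigma T_\sigma$ is positive and invertible \cite{BS94}. Let $\cF_n$ be $\cH^{\ot n}$ with inner product $\langle\,\cdot\,,G_n\,\cdot\,\rangle$, where $\cF_0=L^2(B)$. Put $\cF=\bigoplus_n\cF_n$. Let $P_n$ be the projection onto $\cF_n$ and put $N=\sum_nnP_n$. An operator has \emph{degree} $d$ if it maps each $\cF_n$ into $\cF_{n+d}$, and is \emph{finite-band} if it is a finite sum of such operators.

Let $m_{a,b}\colon\cF_a\ot\cF_b\to\cF_{a+b}$ be concatenation. We have $G_{a+b}=(G_a\ot G_b)R_{a,b}$, where $R_{a,b}$ is the sum of the $T_\sigma$ over the shortest representatives of the cosets $(\mathfrak S_a\times\mathfrak S_b)\sigma$. Hence $m_{a,b}^*=R_{a,b}$, and $\|m_{a,b}\|^2$ is the spectral radius of $R_{a,b}$. This is at most $K_0=\prod_{i\ge1}(1-\kappa^i)^{-1}$. We write $m$ for concatenation in general, and
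\[
m_a\colon\cF_a\ot\cF\to\cF,\qquad m^a\colon\cF\ot\cF_a\to\cF
\]
for its bounded restrictions.

Let $\beta_{j,i}\colon\cF_j\ot\cF_i\to\cF_i\ot\cF_j$ be $T_\sigma$ for the permutation exchanging the two blocks. It intertwines $T_\rho\ot T_{\rho'}$ with $T_{\rho'}\ot T_\rho$, so $\|\beta_{j,i}\|\le\kappa^{ij}$ also for the deformed norms. Sort the terms of $m_a^*m_j$ by the number $i$ of letters of the second factor that move into the first $a$ places. This gives
\begin{equation}\label{eq-bialg}
m_a^*m_j=\sum_{i=\max(0,a-j)}^a(m_{a-i,i}\ot m_{j-a+i})(1\ot\beta_{j-a+i,i}\ot1)(m_{a-i,j-a+i}^*\ot m_i^*).
\end{equation}

Let $w_n$ be the longest element of $\mathfrak S_n$ and put $S_n=(-1)^nT_{w_n}$. This operator commutes with $G_n$, so its norm on $\cF_n$ is at most $\kappa^{n(n-1)/2}$. We have
\begin{equation}\label{eq-antipode}
\sum_{j=0}^nm_{j,n-j}(S_j\ot1)m_{j,n-j}^*=0\qquad(n\ge1).
\end{equation}
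Indeed, let $\Sigma_j$ be the sum of the $T_\sigma$ with left descent set $\{1,\dots,j\}$, and put $\Sigma_{-1}=\Sigma_n=0$. The $j$th term is $(-1)^j(\Sigma_{j-1}+\Sigma_j)$, so the sum telescopes. We put $K=K_0\sum_{n\ge0}\kappa^{n(n-1)/2}$.

\subsection{Twisted Araki--Woods inclusions}

For a bounded right module map $\xi\colon L^2(B)\to\cH$, put $\ell(\xi)=m_1(\xi\ot1)$ and $s(\xi)=\ell(\xi)+\ell(\xi)^*$. Let $\cX$ be a set of such maps whose ranges span a dense subspace of $\cH$. Put $M=(B\cup s(\cX))''$. Compression to $\cF_0$ is a normal conditional expectation $E\colon M\to B$.

\begin{df}\label{df-inclusion}\upshape
We call $B\subset M$ a \emph{twisted Araki--Woods inclusion} if $E$ is faithful and the set $s(\cX)$ is invariant under the modular group of $\omega\circ E$, for some faithful normal semifinite weight $\omega$ on $B$. We call it \emph{tracial} if $M$ has a faithful normal semifinite trace with $\Tr=\Tr\circ E$.
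\end{df}

Closing $\cX$ under conjugation by $\cU(B)$ does not change $M$. After this, the invariance holds for every $\omega$, by Connes' cocycle theorem. The $q$-Araki--Woods algebras are obtained for $B=\C$ and $T$ equal to $q$ times the flip. The definition also holds for compatible crossing-symmetric twists over $\C$ \cite{CL23}, and for compatible local twists on Tomita correspondences \cite[Theorem~5.18]{KW24}.

\emph{From now on $B\subset M$ is a twisted Araki--Woods inclusion.} A \emph{polynomial} is an element of the $*$-algebra generated by $B$ and $s(\cX)$. Polynomials of degree at most $n$, applied to $\cF_0$, span a dense subspace of $\cF_{\le n}$. Thus $\cF=L^2(M)$, and $P_0$ is the Jones projection. The basic construction $\cB=\langle M,B\rangle$ is the algebra of all right module maps on $\cF$. Call $\alpha\in\operatorname{Aut}(M)$ a \emph{Bogoliubov automorphism} if it commutes with $E$ and $\alpha(s(\cX))=s(\cX)$.

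\begin{lem}\label{lem-basic}
\begin{enumerate}
\item The standard implementation $V$ of a Bogoliubov automorphism commutes with each $P_n$, and $Vm=m(V\ot V)$.
\item $J$ commutes with each $P_n$, and $Jm(\xi\ot\eta)=m(J\eta\ot J\xi)$.
\item If a locally compact group $G$ acts continuously by Bogoliubov automorphisms, then $B\rtimes G\subset M\rtimes G$ is a twisted Araki--Woods inclusion. Its Fock space is $\cF\ot L^2(G)$, with length projections $P_n\ot1$ and with $x\in M$ acting as $x\ot1$. Also $B_0\ovt B\subset B_0\ovt M$ is a twisted Araki--Woods inclusion for every $\sigma$-finite $B_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The unitary $V$ preserves each $\cF_{\le n}$. Taking degree one parts in $Vs(\xi)V^*=s(\xi')$ gives $V\ell(\xi)V^*=\ell(V\xi V^*)$, and the formula follows.

(2) Take $\omega$ to be a state. Let $\Omega\in\cF_0$ and $\Delta$ be the vector and modular operator of $\omega\circ E$. By (1), $\cF_{\le n}$ reduces $\Delta$. The vectors $x\Omega$, with $x$ a polynomial of degree at most $n$, form a dense $\Delta^{it}$-invariant subspace of it, hence a core for $\Delta^{1/2}$ there. Since $J\Delta^{1/2}x\Omega=x^*\Omega$, the conjugation $J$ preserves $\cF_{\le n}$. The degree two part of $[s(\xi'),Js(\xi)J]=0$ shows that $J\ell(\xi)J$ commutes with every $\ell(\xi')$. The right creation operator $m^1(1\ot J\xi J)$ does so too, and the two agree on $\cF_0$. So they are equal, and the formula follows by induction.

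(3) For a $G$-equivariant bimodule $\cK$, the space $\cK\ot_BL^2(B\rtimes G)=\cK\ot L^2(G)$ is a $B\rtimes G$-bimodule, with $G$ acting diagonally on the left. This construction respects tensor products. By (1), $1+T=m_{1,1}^*m_{1,1}$ is equivariant. So $\cH\ot L^2(G)$, $T\ot1$ and $\cX\ot1$ produce the standard representation of $M\rtimes G$. The expectation $E\rtimes G$ is faithful, and the modular group of the dual weight extends that of $\omega\circ E$. For the last assertion, use $L^2(B_0)\ot\cH$.
\end{proof}

In particular \eqref{eq-example} is a twisted Araki--Woods inclusion. The inclusion of continuous cores $\co(B)\subset\co(M)$ is a tracial one, with basic construction $\co(\cB)=\cB\rtimes_{\Ad\Delta^{it}}\R$.

\subsection{Intertwining, relative amenability and cores}\label{sub-core}

Let $A\subset pMp$ be finite and with expectation. We write $A\preceq_MB$ if there are a normal $*$-homomorphism $\theta\colon A\to\mathbb M_k(B)$ and a nonzero partial isometry $v\in\mathbb M_{1,k}(pM)$ with $av=v\theta(a)$ for $a\in A$. This fails exactly when some net $v_i\in\cU(A)$ satisfies
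\begin{equation}\label{eq-popa}
E(x^*v_iy)\to0\quad\text{strongly, for all }x,y\in M;
\end{equation}
see \cite{Po03} and \cite[Theorem~4.3]{HI15}. In that case $Ae\not\preceq_MB$ for every nonzero projection $e\in A'\cap pMp$.

A subalgebra $Q\subset pMp$ is \emph{amenable relative to $B$} if there is a conditional expectation $p\cB p\to Q$ that is faithful and normal on $pMp$. If $B$ is amenable and $Q$ is with expectation, this just means that $Q$ is amenable. If the inclusion is tracial and $\Tr|_Q$ is semifinite, we let $\mathbf E(Q)$ be the set of conditional expectations $p\cB p\to Q$ that extend the trace-preserving expectation $E_Q\colon pMp\to Q$. The next lemma is a form of \cite[Theorem~2.1]{OP07}.

\begin{lem}\label{lem-exhaust}
In the tracial case, let $p_i\uparrow p$ be finite trace projections in $Q$. Suppose that, for each $i$ and each projection $e\in Q'\cap pMp$ with $ep_i\ne0$, some $p_iQp_i$-central state $\varphi$ on $p_i\cB p_i$ is normal on $M$ and has $\varphi(ep_i)>0$. Then $\mathbf E(Q)\ne\emptyset$.
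\end{lem}

\begin{proof}
The density of $\varphi|_M$ is affiliated with $C_i=(p_iQp_i)'\cap p_iMp_i=(Q'\cap pMp)p_i$. Replace $\varphi$ by $\varphi(x^*\cdot x)$ for a suitable $x\in C_i$. We see that each nonzero projection of $C_i$ dominates a nonzero projection $e'\in C_i$ such that $\Tr(e'\,\cdot\,)$ has a positive central extension. By maximality, $\Tr|_{p_iMp_i}$ has a positive central extension $\varphi_i$. The formula $\Tr(a\cE_i(X))=\varphi_i(aX)$ defines a conditional expectation $\cE_i$ onto $p_iQp_i$. Any cluster point of the maps $\cE_i(p_i\cdot p_i)$ lies in $\mathbf E(Q)$.
\end{proof}

If $A\subset pMp$ is finite with expectation, then $A$ lies in the centralizer of some faithful normal state $\psi$ on $M$. Let $L_\psi\R\subset\co(M)$ be generated by the canonical unitaries implementing $\sigma^\psi$. It commutes with $A$, and the trace is semifinite on it.

\begin{lem}\label{lem-core}
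Let $A\subset pMp$ be finite with expectation.
\begin{enumerate}
\item If $A\not\preceq_MB$, then $Ae\not\preceq_{\co(M)}\co(B)$ for every nonzero finite trace projection $e\in A'\cap p\,\co(M)p$.
\item Let $\varphi$ be an $A$-central state on $p\cB p$ that is faithful and normal on $pMp$. There is an $A$-central state $\varphi^\co$ on $p\,\co(\cB)p$ that is faithful and normal on $p\,\co(M)p$ and has the following property. If $d\in\cB_+$ commutes with all $\Delta^{it}$ and $\varphi^\co(d)=0$, then $\varphi(d)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $v_i$ as in \eqref{eq-popa}. It suffices to show that $\|E_{\co(B)}(x^*v_iy)\|_2\to0$ for square integrable $x,y\in\co(M)$. This norm is at most $\min(\|x\|_2\|y\|,\|x\|\|y\|_2)$. Approximating $x$ and then $y$ in $\|\cdot\|_2$, we may assume that $x=x'b$ and $y=y'b'$, with $x',y'\in M$ and $b,b'\in\co(B)$ square integrable. Then the norm is $\|b^*E(x'^*v_iy')b'\|_2$, which tends to $0$.

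(2) Put $w_t=[D\psi:D(\omega\circ E)]_t$. The action $\gamma_t=\Ad(w_t\Delta^{it})$ on $\cB$ extends $\sigma^\psi$, and
\[
\co(\cB)\cong\cB\rtimes_\gamma\R\subset\cB\ovt\B(L^2\R).
\]
Here $X\in\cB$ becomes the function $t\mapsto\gamma_{-t}(X)$. So $a\in A$ becomes $a\ot1$, and $\co(M)\subset M\ovt\B(L^2\R)$. Put $\varphi^\co=\varphi\circ(\id\ot\rho)$, where $\rho$ is a faithful normal state on $\B(L^2\R)$. Let $\mu$ be the measure given by $\rho|_{L^\infty(\R)}$. Approximating $w$ by step functions and using the normality of $\varphi|_M$, we get $\varphi^\co(d)=\int\varphi(w_{-t}dw_{-t}^*)\,d\mu(t)$. The integrand is continuous and $\mu$ has full support.
\end{proof}

\section{Normal ordering and an AO-type property}\label{sec-AO}

\subsection{Local operators}

For $Y\in P_a\cB P_b$, put $\Lambda(Y)=m_a(Y\ot1)m_b^*\in\cB$. It has degree $a-b$ and norm at most $K\|Y\|$. By \eqref{eq-bialg} and associativity, the span $D_0$ of all these operators is a $*$-algebra. It contains $B$ and every $\ell(\xi)$. Let $D$ be its norm closure.

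\begin{lem}\label{lem-local}
Let $f\in D_0$ and $Y\in P_a\cB P_b$.
\begin{enumerate}
\item On $\cF_j\ot\cF$, the operator $fm-m(f\ot1)$ has norm $O(\kappa^j)$.
\item On $\cF_n$, both $fJ\Lambda(Y)J$ and $J\Lambda(Y)Jf$ differ from $m^a(f\ot JYJ)m^{b*}$ by $O(\kappa^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f=\Lambda(Y)$ and $j\ge b$, and expand $m_b^*m_j$ by \eqref{eq-bialg}. The term $i=0$ contributes exactly $m(f\ot1)$. Each of the other $b$ terms contains a factor $\beta_{j-b+i,i}$ of norm at most $\kappa^{j-b}$.

(2) By Lemma~\ref{lem-basic}(2), $J\Lambda(Y)J=m^a(1\ot JYJ)m^{b*}$. Apply (1) to $f$ and $f^*$.
\end{proof}

The \emph{symbol} of $X\in\cB$ is the norm convergent sum
\begin{equation}\label{eq-symbol}
\widehat X=\sum_{n\ge0}m^n(X\ot S_n)m^{n*}\in\cB.
\end{equation}
The map $X\mapsto\widehat X$ has completely bounded norm at most $K$. Write $\widehat X_{ab}=P_a\widehat XP_b$. Associativity and \eqref{eq-antipode} give
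\begin{equation}\label{eq-order}
P_jXP_k=\sum_lP_jm^l(\widehat X\ot1)m^{l*}P_k=\sum_{a\le j,\ b\le k}P_j\Lambda(\widehat X_{ab})P_k .
\end{equation}

\begin{prop}\label{prop-Psi}
For $0\le r<1$, the formula $\Psi_r(X)=\sum_{a,b}r^{a+b}\Lambda(\widehat X_{ab})$ defines a u.c.p.\ map $\cB\to D$. It satisfies
\[
\Psi_r(\Lambda(Y))=r^{a+b}\Lambda(Y)\quad(Y\in P_a\cB P_b),\qquad\Psi_r(X)P_0=r^NXP_0,\qquad\Psi_r(M)\subset M.
\]
\end{prop}

\begin{proof}
The series converges in norm, so its sum lies in $D$. The second identity holds because $\widehat XP_0=XP_0$.

Let $\widetilde\cF$ be the Fock space of $\cH\ot\C^2$ with twist $T\ot\mathrm{flip}$. We mark its structure maps by a tilde. For a unit vector $v\in\R^2$, the map $\iota_v\colon\xi\mapsto\xi\ot v^{\ot n}$ on $\cF_n$ is an isometry $\cF\to\widetilde\cF$. It intertwines both $m$ and $m^*$. Fix unit vectors $v,w$ with $\langle v,w\rangle=r$, so that $\iota_v^*\iota_w=r^N$.

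Put $C=\widetilde m_1(\iota_w\ot1)\colon\cF_1\ot\widetilde\cF\to\widetilde\cF$ and $\mathcal L=\ker C^*$. On vectors of finite length, define $W=\widetilde m(\iota_w\ot1)\colon\cF\ot\mathcal L\to\widetilde\cF$. Then
\[
W(m_1\ot1)=C(1\ot W),\qquad C^*W=(1\ot W)(m_1^*\ot1).
\]
The second identity is \eqref{eq-bialg} with $a=1$. Its term $i=1$ vanishes on $\cF\ot\mathcal L$ because
\[
(\iota_w^*\ot1)\widetilde\beta_{j,1}(\iota_w\ot1)=(1\ot\iota_w)\beta_{j,1}(1\ot\iota_w^*).
\]
Hence $W^*W(m_1\ot1)=(m_1\ot1)(1\ot W^*W)$. Also $W^*W=1$ on $\cF_0\ot\mathcal L$, so $W$ is isometric by induction on the length. Since $\widetilde\cF=\mathcal L\oplus\overline{\operatorname{ran}C}$, another induction shows that $W$ is unitary.

Put $\pi(X)=W(X\ot1)W^*$ for $X\in\cB$. From $W(m_a\ot1)=\widetilde m_a(\iota_w\ot W)$ we get $\pi(\Lambda(Y))=\widetilde\Lambda(\iota_wY\iota_w^*)$. Therefore $\iota_v^*\pi(\Lambda(Y))\iota_v=r^{a+b}\Lambda(Y)$. The entry $P_j\iota_v^*\pi(X)\iota_vP_k$ depends only on $P_{\le j}XP_{\le k}$. So \eqref{eq-order} gives $\Psi_r=\iota_v^*\pi(\cdot)\iota_v$, which is u.c.p.

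Let $\xi,\xi'\in\cX$ and $\eta=J\xi'J$. Then $Js(\xi')J$ is the right field $d(\eta)=m^1(1\ot\eta)+(1\ot\eta^*)m^{1*}$. By \eqref{eq-bialg}, on $\cF_n$ we have
\[
[s(\xi),d(\eta)]=Z_n-Z_n^*,\qquad Z_n=(\xi^*\ot1)\beta_{n,1}(1\ot\eta).
\]
Thus $Z_n$ is self-adjoint. It commutes with every $T_\sigma$, so it is also self-adjoint for the undeformed inner product. For the pair $\iota_w\xi$, $\iota_v\eta$ on $\widetilde\cF$, the corresponding operator is $rZ_n\ot1$, which is self-adjoint for the same reason. So $\pi(M)$ commutes with $\widetilde d(\iota_v\eta)$. Since $\widetilde d(\iota_v\eta)\iota_v=\iota_vd(\eta)$, the set $\Psi_r(M)\subset\cB$ commutes with $JMJ$.
\end{proof}

As $r\to1$, it follows that $\Psi_r(x)\to x$ in norm for $x\in D$, and strongly for $x\in M$. Taking Taylor coefficients in $r$, we obtain for each $x\in M$
\begin{equation}\label{eq-comp}
x_{(n)}:=\sum_{a+b=n}\Lambda(\widehat x_{ab})\in M,\qquad x_{(n)}P_0=P_nxP_0,\qquad\|x_{(n)}\|\le K^2(n+1)\|x\|.
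\end{equation}

\subsection{Proof of Theorem~\ref{thmA}}

The right-hand side of the inequality defines a $C^*$-seminorm $\|\cdot\|_B$ on $\cB\ot_{\rm alg}J\cB J$. Finite-band operators are multipliers of $\cK_\ell$. By Lemma~\ref{lem-local}(2), multiplication therefore gives a $*$-homomorphism
\[
\nu\colon D\ot_{\rm alg}JDJ\to\mathcal M(\cK_\ell)/\cK_\ell .
\]
Put $\nu_r(X\ot JX'J)=\nu(\Psi_r(X)\ot J\Psi_r(X')J)$ for $X,X'\in\cB$. This map is unital and sends each $z^*z$ to a positive element.

Taking symbols in one tensor factor increases $\|\cdot\|_B$ by a factor of at most $K$. To see this, use \eqref{eq-symbol} and replace $\cK$ by $\cF_n\ot\cK$ or $\cK\ot\cF_n$. For $Y\in P_a\cB P_b$ and $Y'\in P_{a'}\cB P_{b'}$, Lemma~\ref{lem-local}(2) gives
\[
\Lambda(Y)J\Lambda(Y')J\equiv m^{a'}(m_a\ot1)(Y\ot1_\cF\ot JY'J)(m_b^*\ot1)m^{b'*}\pmod{\cK_\ell}.
\]
Summing over $a,b,a',b'$, we get $\|\nu_r(z)\|\le K^4(1-r)^{-4}\|z\|_B$. So $\nu_r$ extends to a unital positive map on the $C^*$-completion, and is therefore contractive. Letting $r\to1$ proves the inequality.

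If $B$ is amenable, then $\cB$ is semidiscrete \cite{Co76}. It acts normally on $\cF\ot\cK\ot\cF$, so its product with any commuting representation is min-continuous \cite{EL77}.\qed

\section{A characterization of uniform convergence}

Let $A\subset pMp$. Call $\xi\in\cF$ \emph{$A$-tight} if $\sup_{u\in\cU(A)}\|P_{>n}u\xi\|\to0$. Equivalently, $\sup_u\|(1-r^N)^{1/2}u\xi\|\to0$ as $r\to1$. The $A$-tight vectors form a closed subspace. It is invariant under $JxJ$ for polynomials $x$, hence under $M'$.

\subsection{Triple products}

In this subsection the inclusion is tracial. Put $\fn=M\cap L^2(M)$. We identify $\cF\ot\cF$ with $L^2(\cB,\Tr)$ by $x\ot y\mapsto xP_0y$. Left and right multiplication by $X\in\cB$ become $X\ot1$ and $1\ot JX^*J$. For $\xi\in\cF$, put
\[
\xi_{ab}=m_{a,b}^*P_{a+b}\xi\in P_aL^2(\cB)P_b,\qquad\xi_{a\bullet}=m_a^*\xi=\sum_b\xi_{ab}.
\]
These are zero when an index is negative. Their $2$-norms are at most $K\|\xi\|_2$, and $(J\xi)_{ba}=(\xi_{ab})^*$. When one of $\zeta,\xi,\eta\in\cF$ lies in $\fn$, we write $t(\zeta,\xi,\eta)=\Tr(\zeta^*\xi\eta)$, computed in $M$.

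\begin{lem}\label{lem-triple}
If $x\in\fn$, then $P_nx=x_{(n)}\in\fn$ and $x_{ab}=\widehat x_{ab}$. If $\xi\in\cF_n$ and one of $\zeta,\xi,\eta$ lies in $\fn$, then
\begin{equation}\label{eq-triple}
t(\zeta,\xi,\eta)=\sum_{a+b=n}\Tr\bigl((\zeta_{a\bullet})^*\,\xi_{ab}\,\eta_{b\bullet}\bigr).
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq-comp}. In particular $\fn\cap\cF_n$ is dense in $\cF_n$. Let $y\in\fn\cap\cF_a$, $w\in\fn\cap\cF_b$ and $n=a+b$. The part of $y=y_{(a)}$ of degree $a$ is $\Lambda(yP_0)$, so $P_n(yw^*)=m(y\ot w^*)$. Also $P_ax_{(n)}P_b=\widehat x_{ab}$. Hence
\[
\Tr((yP_0w^*)^*\widehat x_{ab})=\langle y,x_{(n)}w\rangle=\langle yw^*,P_nx\rangle=\langle y\ot w^*,x_{ab}\rangle,
\]
and so $\widehat x_{ab}=x_{ab}$. For $\xi\in\fn$, formula \eqref{eq-triple} is now the identity $\xi=\sum_{a+b=n}m_a(\xi_{ab}\ot1)m_b^*$. If instead $\zeta$ or $\eta$ lies in $\fn$, then $\zeta_{a\bullet}=P_a\widehat\zeta$ or $\eta_{b\bullet}=P_b\widehat\eta$ is a bounded operator. Both sides are then $\|\cdot\|_2$-continuous in $\xi$.
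\end{proof}

\begin{prop}\label{prop-tight}
Let $0<\Tr(p)<\infty$ and $A\subset pMp$. If the vector $p$ is $A$-tight, then $A\preceq_MB$.
\end{prop}

\begin{proof}
Normalize $\Tr(p)=1$. Fix $r<1$ with $\|\Psi_r(u)-u\|_2\le1/6$ for all $u\in\cU(A)$. Put $h(u)=r^N\widehat u\,r^N=\sum_{a,b}r^{a+b}u_{ab}$. There is $L$ with $\|h(u)\|,\|h(u)\|_2\le L$ for all such $u$. By \eqref{eq-triple},
\begin{equation}\label{eq-half}
\operatorname{Re}\langle h(uv),h(u)h(v)\rangle=\operatorname{Re}\,t(\Psi_r(uv),\Psi_r(u),\Psi_r(v))\ge\tfrac12\qquad(u,v\in\cU(A)).
\end{equation}
Suppose that $A\not\preceq_MB$ and take a net $v_i$ as in \eqref{eq-popa}.

\begin{claim}
If $u\in\cU(A)$ and $X,Y\in\cB\cap L^2(\cB)$, then $\|Xh(uv_i)Y\|_2\to0$.
\end{claim}

By \eqref{eq-symbol}, it suffices to show that $\|X'^*(uv_i\ot1)Y'\|_2\to0$, where $X',Y'\colon\cF\to\cF\ot\cF_n$ are bounded right module maps with $\Tr(X'^*X'+Y'^*Y')<\infty$. Up to a uniformly small error, we may replace $X',Y'$ by $(f\ot1)X',(f\ot1)Y'$ for a large finite trace projection $f\in\cB$. By \eqref{eq-popa} and the density of the span of $\fn P_0\fn$ in $L^2(\cB)$, we have $\|fuv_if\|_2\to0$. So $fuv_if\ot1\to0$ strongly, and the claim follows.

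Fix $k\ge1$. For indices $i_1,\dots,i_k$, put
\[
u=v_{i_1}\cdots v_{i_k},\quad x_j=v_{i_1}\cdots v_{i_j},\quad y_j=x_j^*u,\quad W_j=h(x_j)h(y_j)\qquad(1\le j\le k).
\]
We take the iterated limit $\lim_{i_1}\cdots\lim_{i_k}$ along a cofinal ultrafilter. For $j<l$, put $Z=h(x_j)^*h(x_l)$. Then
\[
|\langle W_j,W_l\rangle|^2\le L^2\Tr\bigl(Z^*Z\,h(y_l)h(y_l)^*\bigr).
\]
The limits in $i_k,\dots,i_{l+1}$ leave $Z$ unchanged and replace $h(y_l)h(y_l)^*$ by its $\sigma$-weak limit $Y\in\cB_+$. This limit does not depend on $i_1,\dots,i_l$, and $\Tr(Y)\le L^2$. By the claim,
\[
\Tr(Z^*ZY)=\|h(x_j)^*h(x_{l-1}v_{i_l})Y^{1/2}\|_2^2
\]
tends to $0$ with $i_l$. So we can choose the indices with $|\langle W_j,W_l\rangle|\le1/k$ for all $j\ne l$. Then \eqref{eq-half} gives
\[
\frac k2\le\operatorname{Re}\Bigl\langle h(u),\sum_jW_j\Bigr\rangle\le L\,(kL^4+k)^{1/2}.
\]
This is false for large $k$.
\end{proof}

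\subsection{Proof of Theorem~\ref{thmB}}

Assume (1). Then every vector in the Fock space $\cF\ot L^2(\R)$ of the core is $A$-tight. Suppose that $Ae\not\preceq_MB$ for some nonzero $e$. Lemma~\ref{lem-core}(1), applied to $Ae$, gives a nonzero finite trace projection $e'\le e$ in the core, commuting with $A$, such that $Ae'\not\preceq_{\co(M)}\co(B)$. This contradicts Proposition~\ref{prop-tight}.

Assume (2); this direction is standard. Let $\psi$ be a faithful normal state whose centralizer contains $A$. Its vector $\xi_\psi$ is cyclic for $M'$, so it suffices to show that $p\xi_\psi$ is $A$-tight. By (2) and maximality, $p$ is a sum of orthogonal projections $vv^*$, with $av=v\theta(a)$ as in the definition of $\preceq_M$. For $u\in\cU(A)$ we have $uvv^*\xi_\psi=v\theta(u)v^*\xi_\psi$. If $y$ is a row of polynomials, then
\[
\|(v-y)\theta(u)v^*\xi_\psi\|=\|(v-y)v^*\xi_\psi u\|\le\|(v-y)v^*\xi_\psi\|,
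\]
and the right-hand side can be made arbitrarily small. The operators $y\theta(u)$ have uniformly bounded norms and band widths. So $vv^*\xi_\psi$ is $A$-tight, and hence so is $p\xi_\psi$.\qed

\section{Central states on local operators}

\subsection{An inequality for central states}

In this subsection the inclusion is tracial. For $f,g\in\cB$ and $\xi\in\cF$, we write $f\cdot\xi$ for the action of $f$, and put $\xi\cdot g=Jg^*J\xi$ and $f\cdot\xi\cdot g=f\cdot(\xi\cdot g)$. A finite family $(y_l)$ in $\fn$ is \emph{admissible} if $\sum_ly_ly_l^*$ has norm and trace at most $1$.

The next lemma expresses that, in a product of three words, a long middle word cannot be cut close to both of its ends at once.

\begin{lem}\label{lem-four}
For $f,g\in D_0$ there is $C>0$ with the following property. For all $x\in\fn\cap\cF_n$ and all admissible families $(y_l)$, $(w_l)$, the sum
\[
\sum_l\bigl[t(f^*\cdot w_l,x,g\cdot y_l)-t(f^*\cdot w_l,x\cdot g,y_l)-t(w_l,f\cdot x,g\cdot y_l)+t(w_l,f\cdot x\cdot g,y_l)\bigr]
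\]
has absolute value at most $C(n+1)\kappa^{n/2}(\|x\|+\|x\|_2)$.
\end{lem}

\begin{proof}
We may assume that $f,g$ have degrees $d,e$, and that $\|x\|+\|x\|_2\le1$. We suppress the sum over $l$. By \eqref{eq-triple}, the expression is the sum of $I_1-I_2-I_3+I_4$ over the integers $a,b$ with $a+b=n$, where
\begin{align*}
I_1&=\Tr\bigl((f^*\cdot w)_{a\bullet}^*\;x_{ab}\;(g\cdot y)_{b\bullet}\bigr),&
I_2&=\Tr\bigl((f^*\cdot w)_{a\bullet}^*\;(x\cdot g)_{a,b-e}\;y_{b-e,\bullet}\bigr),\\
I_3&=\Tr\bigl(w_{a+d,\bullet}^*\;(f\cdot x)_{a+d,b}\;(g\cdot y)_{b\bullet}\bigr),&
I_4&=\Tr\bigl(w_{a+d,\bullet}^*\;(f\cdot x\cdot g)_{a+d,b-e}\;y_{b-e,\bullet}\bigr).
\end{align*}
Only $n+O(1)$ pairs $(a,b)$ contribute. Take adjoints in Lemma~\ref{lem-local}(1), and also conjugate by $J$. For $\xi\in\cF$ this gives, with errors measured in $\|\cdot\|_2$,
\begin{align*}
(f\cdot\xi)_{a+d,\bullet}&=f\,\xi_{a\bullet}+O(\kappa^a\|\xi\|_2),&
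(f^*\cdot\xi)_{a\bullet}&=f^*\xi_{a+d,\bullet}+O(\kappa^a\|\xi\|_2),\\
(\xi\cdot g)_{j,b-e}&=\xi_{jb}\,g+O(\kappa^b\|\xi\|_2),&
(g\cdot\xi)_{b\bullet}&=g\,\xi_{b-e,\bullet}+O(\kappa^b\|\xi\|_2),
\end{align*}
uniformly in $j$. Such a substitution in one factor of $I_i$ changes its value by the same order, provided that one of the other two factors is bounded in operator norm. This applies to $x_{ab}$, whose norm is at most $K$. By the Cauchy--Schwarz inequality in $l$, it also applies to $w_{a+d,\bullet}$ and $y_{b-e,\bullet}$, because complete boundedness of the symbol map gives $\sum_l\widehat w_l\widehat w_l^*\le K^2$ and $\sum_l\widehat y_l\widehat y_l^*\le K^2$.

Write $\approx$ for equality up to $O(\kappa^{n/2})$. If $a\ge n/2$, the first two substitutions give
\[
I_1\approx\Tr\bigl(w_{a+d,\bullet}^*\,f\,x_{ab}\,(g\cdot y)_{b\bullet}\bigr)\approx I_3,\qquad
I_2\approx\Tr\bigl(w_{a+d,\bullet}^*\,f\,(x\cdot g)_{a,b-e}\,y_{b-e,\bullet}\bigr)\approx I_4 .
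\]
If $b>n/2$, the last two give
\[
I_1\approx\Tr\bigl((f^*\cdot w)_{a\bullet}^*\,x_{ab}\,g\,y_{b-e,\bullet}\bigr)\approx I_2,\qquad
I_3\approx\Tr\bigl(w_{a+d,\bullet}^*\,(f\cdot x)_{a+d,b}\,g\,y_{b-e,\bullet}\bigr)\approx I_4 .
\]
In the very last step we first replace $f\cdot x\cdot g$ by $(f\cdot x)\cdot g$, using Lemma~\ref{lem-local}(2). In both cases $I_1-I_2-I_3+I_4\approx0$.
\end{proof}

Put $\delta_r=(1-r^N)^{1/2}$. As $r\to1$, we have
\begin{equation}\label{eq-delta}
\|[\delta_r,X]\|\to0\quad\text{for finite-band }X,\qquad\|X\delta_r\|\to0\quad\text{for }X\in\cK_\ell .
\end{equation}

\begin{prop}\label{prop-ineq}
Let $A\subset pMp$ be a von Neumann subalgebra. Let $\varphi$ be a positive $A$-central functional on $p\cB p$ with $\varphi|_M=\Tr(h\,\cdot\,)$, where $0\le h\le1$ and $\Tr(h)\le1$. Let $r_k\to1$ and $u_k\in\cU(A)$, and put
\[
\zeta_k=\delta_{r_k}\cdot(u_kh),\qquad\Theta(f,g)=\lim_k\langle\zeta_k,f\cdot\zeta_k\cdot g\rangle\quad(f,g\in D),
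\]
the limit being along a free ultrafilter. Then, for all positive contractions $f,g\in D$,
\[
0\le\Theta(f,g)\le3\varphi(f)^{1/2}+\varphi(g)^{1/2}.
\]
\end{prop}

\begin{proof}
Positivity follows from \eqref{eq-delta}, since $D$ and $JDJ$ commute modulo $\cK_\ell$.

The functional $\varphi$ is a weak$^*$ limit of functionals $\varphi_y=\sum_l\langle y_l,\,\cdot\,y_l\rangle$ of norm at most $1$, with $y_l\in p\fn$. After taking convex combinations, $h_y=\sum_ly_ly_l^*$ tends to $h$ in $\|\cdot\|_1$. Replace $y_l$ by $\min(1,h_y^{-1/2})y_l$. The sum of the squared $2$-norms of the changes is at most $\Tr((h_y-1)_+)\le\|h_y-h\|_1$. So we may assume that the families are admissible. Then $h_y\to h$ in $\|\cdot\|_2$ as well.

We may take $f,g\in D_0$. Fix $u\in\cU(A)$ and $r<s<1$. Put $w_l=uy_l$ and
\[
x=\Psi_s(uh)-\Psi_r(uh)=\sum_n(s^n-r^n)(uh)_{(n)} .
\]
Then $\|x\|\le2$ and $\|x\|_2\le1$. Since $s^n-r^n\le n(1-r)$, Lemma~\ref{lem-four} and \eqref{eq-comp} bound the four-term sum for $x$ by $C'(1-r)$, where $C'$ depends only on $f,g$. By the H\"older and Cauchy--Schwarz inequalities, its first three terms are bounded by
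\[
2\varphi_y(u^*f^2u)^{1/2},\qquad\varphi_y(u^*f^2u)^{1/2},\qquad\varphi_y(g^2)^{1/2}.
\]
The fourth term equals $\langle uh_y,f\cdot x\cdot g\rangle$. Pass to the limit in $y$, use centrality, and then let $s\to1$. We obtain
\[
|\langle uh,f\cdot(\delta_r^2\cdot(uh))\cdot g\rangle|\le3\varphi(f)^{1/2}+\varphi(g)^{1/2}+C'(1-r).
\]
Now take $u=u_k$ and $r=r_k$, and move one factor $\delta_r$ to the left by \eqref{eq-delta}.
\end{proof}

\begin{cor}\label{cor-three}
Let $\Tr(p)=1$ and let $A\subset pMp$ satisfy $A\not\preceq_MB$. There is $\varepsilon>0$ with the following property. Among any three $A$-central states on $p\cB p$ that extend $\Tr|_{pMp}$, two have restrictions to $D$ at distance at most $2-\varepsilon$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop-tight}, we can choose $r_k$ and $u_k$ so that the form $\Theta$ with $h=p$ has $\Theta(1,1)>0$. This form does not depend on the state.

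Suppose that no $\varepsilon$ works. An ultralimit of counterexamples gives three states on $\ell^\infty(\mathbb N,D)$ at mutual distance $2$. Their supports in the bidual are orthogonal, so they lie under three projections with sum $1$. Apply Kaplansky's theorem to the column formed by these projections, and then evaluate at a suitable coordinate. For each $\eta>0$ this gives states $\varphi_1,\varphi_2,\varphi_3$ as in the statement and $f_1,f_2,f_3\in D_+$ such that
\[
f_1+f_2+f_3=1,\qquad\varphi_i(1-f_i)\le\eta .
\]
Every pair $(j,l)$ in $\{1,2,3\}^2$ avoids some index $i$. So Proposition~\ref{prop-ineq} yields
\[
\Theta(1,1)=\sum_{j,l}\Theta(f_j,f_l)\le\sum_i\Theta(1-f_i,1-f_i)\le12\sqrt\eta .
\]
This is a contradiction for small $\eta$.
\end{proof}

\subsection{The normal bidual}\label{sub-bidual}

Here the inclusion need not be tracial. The unital $C^*$-algebra $M_D=M\cap D$ is weakly dense in $M$. Let $z\in M_D^{**}\subset D^{**}$ be the central projection of $M_D^{**}$ with $M_D^{**}z=M$. Put $\cD=zD^{**}z$, a von Neumann algebra containing $M$.

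Let $\varphi$ be a positive functional on $\cB$ that is normal on $M$. Its restriction to $D$ is supported under $z$, so it defines a normal functional $\overline\varphi$ on $\cD$. For $x,y\in M$, the functionals $\varphi(x\,\cdot\,y)$ and $\overline\varphi(x\,\cdot\,y)$ agree on $D$. This is clear for $x,y\in M_D$, and follows in general from Kaplansky's theorem and the Cauchy--Schwarz inequality. In particular, $\overline\varphi$ is $A$-central if $\varphi$ is.

In the other direction, let $\Psi\colon\cB\to\cD$ be a point-weak$^*$ cluster point of the maps $z\Psi_r(\cdot)z$ as $r\to1$. By Proposition~\ref{prop-Psi}, it is u.c.p., it is the identity on $M$, and $\Psi(f)=zfz$ for $f\in D$. So $\Psi$ is $M$-bimodular. Composition with $\Psi$ turns a normal $Q$-central state on $\cD$ into a $Q$-central state on $\cB$ that is normal on $M$.

\section{Relative strong solidity}

\subsection{The tracial case}

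Write $Q^\infty=Q\ovt\B(\ell^2)$. By \cite[Lemma~3.4]{BHV15}, for $A\subset eMe$ we have
\begin{equation}\label{eq-stable}
(s\cN_{eMe}(A)'')^\infty=\cN_{(eMe)^\infty}(A^\infty)''.
\end{equation}

\begin{thm}\label{thm-tracial}
Let the inclusion be tracial. Let $A\subset eMe$ be a von Neumann subalgebra containing finite trace projections $p_i\uparrow e$ with $p_iAp_i\not\preceq_MB$. If $\mathbf E(A)\ne\emptyset$, then $\mathbf E(s\cN_{eMe}(A)'')\ne\emptyset$.
\end{thm}

\begin{proof}
The hypotheses pass to $A^\infty\subset M^\infty$ with base $B^\infty$. By \eqref{eq-stable}, it suffices to treat $P=\mathcal G''$, where $\mathcal G\supset\cU(A)$ is a group of unitaries normalizing $A$. We verify the hypothesis of Lemma~\ref{lem-exhaust} for $p=p_i$ and a projection $e'\in P'\cap eMe$ with $e'p\ne0$. Compressing central states by $e'$ and using the same lemma shows that $\mathbf E(Ae')\ne\emptyset$. So we may replace $A,\mathcal G,p$ by $Ae',\mathcal Ge',pe'$, and normalize $\Tr(p)=1$. By Subsection~\ref{sub-bidual}, it remains to find a nonzero vector in $pL^2(\cD)p$ that commutes with $pPp$.

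Let $\cE\in\mathbf E(A)$. For a finite trace projection $p'\in A$, let $\xi_{p'}\in L^2(\cD)_+$ implement the normal functional induced by $\Tr\circ\cE(p'\cdot p')$. This vector commutes with $p'Ap'$, and $\xi_{p''}=p''\xi_{p'}$ for $p''\le p'$. So the formula $V_\cE(a)=a\xi_{p'}$, for $a\in p'Ap'$, defines an $A$-bimodular isometry $V_\cE\colon L^2(A)\to L^2(\cD)$.

Let $\mathcal C$ be the strongly closed convex hull of all the $V_\cE$. It is stable under the operations
\[
V\mapsto V^u=uV(u^*\cdot u)u^*,\qquad(V,V')\mapsto cV+(e-c)V',
\]
where $u\in\mathcal G$ and $c\in\mathcal Z(A)$ is a projection. Indeed, on the generators these correspond to $\Ad u\circ\cE\circ\Ad u^*$ and $c\cE+(e-c)\cE'$.

For $V\in\mathcal C$ we have $V^*V\in\mathcal Z(A)$. Fix a faithful normal state $\mu$ on $\mathcal Z(A)$. The Hilbertian norm $\mu(V^*V)^{1/2}$ induces the strong topology on bounded sets of bimodular maps. So $\mathcal C$ has a unique element $V_0$ of least norm. The second operation shows that $V_0^*V_0\le V^*V$ for all $V\in\mathcal C$. In particular $V_0^*V_0\le uV_0^*V_0u^*$ for all $u\in\mathcal G$. Applying this also to $u^*$ gives equality. So $V_0^u=V_0$ by uniqueness.

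Put $\xi=V_0(p)$. For $u\in\mathcal G$,
\[
pup\,\xi=pV_0(upu^*)u=V_0(p\,upu^*)u=\xi\,up=\xi\,pup .
\]
The span of $p\mathcal Gp$ is $\sigma$-weakly dense in $pPp$, so $\xi$ commutes with $pPp$.

Suppose that $\xi=0$. Then $0$ lies in the closed convex hull of the unit vectors $V_\cE(p)$, whose mutual inner products are nonnegative. Choosing them one after another, we find three of these vectors with arbitrarily small mutual inner products. By the Powers--St{\o}rmer inequality, the corresponding states on $D$ have mutual distances arbitrarily close to $2$. This contradicts Corollary~\ref{cor-three} for $pAp$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thmC} and Corollary~\ref{corD}}

\begin{proof}[Proof of Theorem~\ref{thmC}]
In case (1), put $A_0=A$. Choose a faithful normal state $\psi$ on $M$ whose centralizer contains $A_0$ and whose modular group preserves $A$. This group also preserves
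\[
C=A'\cap pMp,\qquad A\vee C,\qquad P=s\cN_{pMp}(A)''.
\]
For a $\sigma^\psi$-invariant $Q\subset pMp$, put $\co(Q)=Q\vee pL_\psi\R$. Let $\cA=\co(A\vee C)$, and choose nonzero finite trace projections $e_k\uparrow p$ in $pL_\psi\R$. By Lemma~\ref{lem-core}(1), $A_0e_k\not\preceq_{\co(M)}\co(B)$. Hence also $e_k\cA e_k\not\preceq_{\co(M)}\co(B)$.

\begin{claim}
If $\mathbf E(\cA)\ne\emptyset$, then $P$ is amenable relative to $B$.
\end{claim}

A unitary $u$ normalizing $A^\infty$ normalizes $(A\vee C)^\infty$. This algebra contains its relative commutant, so the normal expectation onto it is unique. It follows that $u^*\sigma_t^{\psi\ot\Tr}(u)\in(A\vee C)^\infty$, and so $u$ normalizes $\cA^\infty$; compare \cite[Lemma~4.1]{BHV15}. By \eqref{eq-stable}, $\co(P)\subset s\cN_{p\co(M)p}(\cA)''$. Theorem~\ref{thm-tracial} now gives $\mathbf E(\co(P))\ne\emptyset$. Restrict an element of this set to $p\cB p$, and compose with the conditional expectation $\co(P)\to P$ obtained by averaging the dual action over an invariant mean. The result extends the $\psi$-preserving expectation $pMp\to P$. This proves the claim.

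(1) Since $A$ is finite and relatively amenable, there is an $A$-central state on $p\cB p$ that is faithful and normal on $pMp$. Lemmas~\ref{lem-core}(2) and~\ref{lem-exhaust} give $\mathbf E(Ae_k)\ne\emptyset$. The algebra $e_k\cA e_k$ is generated by the commuting algebras $Ae_k$ and $e_k\co(C)e_k$. So it lies in the algebra generated by the normalizer of $Ae_k$. By Theorem~\ref{thm-tracial}, the trace on $e_k\co(M)e_k$ has a positive $e_k\cA e_k$-central extension. Lemma~\ref{lem-exhaust} gives $\mathbf E(\cA)\ne\emptyset$, and the claim applies.

(2) Here $A$ and $A_0$ are amenable. By (1), $s\cN_{pMp}(A_0)''$ is amenable. It contains $C$ with expectation, so $C$ is amenable. Two commuting amenable algebras generate an amenable algebra, so $\cA$ is injective. Hence $\mathbf E(\cA)\ne\emptyset$, and the claim applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
By \cite{KSW23}, $M_q=\Gamma_q(H_\R,U)''$ is a nonamenable factor. Let $G$ be discrete. Then $\cB=\B(L^2M_q)\ovt B$, and there is a conditional expectation $M\to M_q$. So $M$ is not amenable relative to $B$. By Theorem~\ref{thmC}(1), every Cartan subalgebra satisfies $A\preceq_MB$.

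Now let $G$ be trivial, and take $\theta,v$ as in the definition of $A\preceq_MB_0$. The commutant of $\theta(A)$ in the corner of $\mathbb M_k(M)$ given by $\theta(1)$ has the form $C\ovt M_q$. It contains $v^*v$, and $v(C\ovt M_q)v^*\subset A'\cap M=A$. So $v^*v$ is a nonzero abelian projection in $C\ovt M_q$. This is impossible, since the factor $M_q$ is not of type I.
\end{proof}

\section{Amenable absorption}\label{sec-abs}

\subsection{Reducing subalgebras}

Let $\cX_1\subset\cX$, and let $\cH_1$ be the subbimodule generated by the ranges of its elements. We call $M_1=(B\cup s(\cX_1))''$ \emph{reducing} if $s(\cX_1)$ is invariant under the modular group of $\omega\circ E$ and $T$ preserves $\cH_1\ot\cH_1$. Then there is an $\omega\circ E$-preserving expectation $E_1\colon M\to M_1$. Its Jones projection $e_1$ has range $\bigoplus_n\cH_1^{\ot n}$ and satisfies $e_1m=m(e_1\ot e_1)$. The algebra $\co(M_1)$ is reducing in $\co(M)$.

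Consider the closed left ideal $I=\{g\in D\mid ge_1=0\}$. Let $(g_j)$ be an increasing approximate unit of $I\cap I^*$, and let $f\in D^{**}$ be the projection $\lim_j(1-g_j)$. Put $d_n=\Lambda((1-e_1)P_n)\in I_+$.

\begin{lem}\label{lem-ideal}
\begin{enumerate}
\item A positive functional on $D$ that vanishes on every $d_n$ vanishes on $I_+$.
\item The projection $f$ commutes with $z$. Its image in $\cD$, still denoted $f$, commutes with $M_1$, and $fxf=E_1(x)f$ for $x\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq-symbol}, $Xe_1=0$ implies $\widehat Xe_1=0$, and $e_1Xe_1=0$ implies $e_1\widehat Xe_1=0$.

(1) Since $\Psi_r(g)\to g$ for $g\in D$, the ideal $I$ is the closed span of the $\Lambda(Y)$ with $Ye_1=0$. For such $Y\in P_a\cB P_b$, we have $\Lambda(Y)^*\Lambda(Y)\le K\|Y\|^2d_b$.

(2) The ideal $I$ is stable under right multiplication by $M_1\cap D$, so $f$ commutes with this algebra. As $e_1$ commutes with $r^N$, the maps $E_1$ and $\Psi_r$ commute on $M$. Thus $E_1(M_D)\subset M_1\cap D$. If $x\in M_D$ and $E_1(x)=0$, then $e_1\widehat xe_1=0$, so $x$ lies in the closure of $I+I^*$. Hence $fxf=E_1(x)f$ for all $x\in M_D$.

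Let $\zeta$ be in the range of $z$ in the universal representation. For positive $x\in M_D$, we get $\langle f\zeta,xf\zeta\rangle\le\langle\zeta,E_1(x)\zeta\rangle$. So the vector functional of $f\zeta$ is normal on $M$, and $f\zeta$ is in the range of $z$. Thus $f$ commutes with $z$. The other assertions follow by normality.
\end{proof}

\begin{lem}\label{lem-support}
Let the inclusion be tracial. Let $A\subset pM_1p$ be a von Neumann subalgebra such that $Ae\not\preceq_MB$ for every nonzero finite trace projection $e\in A'\cap pMp$. Then every $A$-central state $\varphi$ on $p\cB p$ that is normal on $M$ vanishes on $I_+$.
\end{lem}

\begin{proof}
Compressing by spectral projections of the density of $\varphi|_M$ approximates $\varphi$ in norm. After rescaling, we may therefore assume that $\varphi(1)\le1$ and $\varphi|_M\le\frac14\Tr$. Put
\[
\varphi'(X)=\overline\varphi\bigl((1-f)\Psi(X)(1-f)\bigr)\qquad(X\in\cB).
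\]
This functional is $A$-central and supported under $p$, and $\varphi'(1-g_j)\to0$. For $x\in M_+$, Lemma~\ref{lem-ideal}(2) gives
\[
\varphi'(x)\le2\varphi(x)+2\varphi(E_1(x))\le\Tr(x).
\]
So Proposition~\ref{prop-ineq} applies to $\varphi'$. Let $h$ be the density of $\varphi'|_M$. We must show that $h=0$.

For $g\in I$ and $\xi\in\cF$, we have
\begin{equation}\label{eq-inside}
\sup_{u\in\cU(A)}\|g\delta_ru\xi\|\to0\qquad(r\to1).
\end{equation}
By density it suffices to check this for $\xi=JxJ\xi_0$, with $x$ a polynomial and $\xi_0\in\cF_0$. By \eqref{eq-delta} and Lemma~\ref{lem-local}(2), $g\delta_ru\xi$ is then uniformly close to $JxJg\delta_ru\xi_0$. This vector is zero, because $\delta_ru\xi_0\in e_1\cF$.

Take any $r_k,u_k$ in Proposition~\ref{prop-ineq}. Since $h$ commutes with $A$, \eqref{eq-inside} applies to both $\zeta_k$ and $J\zeta_k$. Therefore
\[
\Theta(1,1)=\Theta(1-g_j,1-g_j)\le4\varphi'(1-g_j)^{1/2}\to0.
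\]
So $h$ is $A$-tight. So are its spectral projections $e=1_{[\varepsilon,1]}(h)$, since they lie in $M'h$. By Proposition~\ref{prop-tight} and the hypothesis, they all vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thmE}}

Let $\cE\colon p\cB p\to Q$ be a conditional expectation that is faithful and normal on $pMp$. Compose it with a faithful normal expectation onto $A$ and a faithful normal tracial state on $A$. This gives an $A$-central state $\varphi$. By Lemmas~\ref{lem-core}(1) and~\ref{lem-support}, the state $\varphi^\co$ of Lemma~\ref{lem-core}(2) vanishes on each $d_n$. Since $d_n$ commutes with $\Delta^{it}$, we get $\varphi(d_n)=0$. By Lemma~\ref{lem-ideal}(1), $\varphi$ vanishes on $I_+$.

As $\varphi$ is faithful on $Q$, we have $\cE(pgp)=0$ for $g\in I_+$. Hence $\varphi(u^*\cdot u)$ also vanishes on $I_+$, for every $u\in\cU(Q)$. Let $\xi\in L^2(\cD)$ implement $\overline\varphi$. Then $f\xi=\xi$ and $fu\xi=u\xi$. By Lemma~\ref{lem-ideal}(2),
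\[
u\xi=fuf\xi=E_1(u)\xi .
\]
Since $\varphi$ is faithful on $pMp$, we conclude that $u=E_1(u)\in pM_1p$.\qed

\end{document}
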